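# Global classification of the late-time behavior of noncanonical quintessence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behavior of a homogeneous scalar field with Lagrangian $X^\alpha-V(\phi)$, $\alpha>1$, in a flat universe containing barotropic fluids. We allow arbitrary initial data, keep the field in the Friedmann equation, and prescribe the form of $V$ only asymptotically. Near a minimum $V\sim|\phi|^n$, almost every solution oscillates when $n$ is below a critical value, scales when $n$ is above it, and becomes periodic in $\ln a$ at the critical value. For runaway potentials, the limit of a generalized slope fixes the final expansion rate for every solution and gives a sharp threshold for acceleration. For steep potentials, a single index fixes the final equation of state of the field. These results cover all power-law and exponential potentials, including the marginal exponents.

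## I. Introduction

The expansion of the universe is accelerating [1], and a scalar field is one of the simplest candidates for the dark energy responsible. Such models are attractive when the equation of state parameter $w$ approaches a value that does not depend on the initial conditions. For canonical quintessence, this happens with power-law and exponential potentials [2–5].

Here we consider the noncanonical Lagrangian

$$\mathcal L=X^\alpha-V(\phi),\qquad X=\dot\phi^2/2,\qquad \alpha>1, \tag{1}$$

in units with $8\pi G=1$. It has been used for inflation [6] and for the dark sector [7,8]. The work closest to ours is that of Li and Scherrer [9]. Extending Ref. [8], they found when scaling solutions exist and are linearly stable for exact power-law and exponential potentials, with the expansion prescribed by a background fluid. They also identified oscillatory and zero-potential regimes by asymptotic comparisons. De-Santiago, Cervantes-Cota and Wands [10] included the gravity of the field, found the fixed points and their linear stability, and singled out the scale-invariant potential $\phi^{-2\alpha/(\alpha-1)}$. Dutta, Khyllep and Zonunmawia [11] gave a local analysis for wider classes of potentials. These studies do not establish where an arbitrary solution ends up.

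Global results are known for $\alpha=1$, in particular for monomial [12] and exponential [13] potentials. Also, for an exact monomial on a prescribed power-law background, the field equation is the radial $p$-Laplace Emden–Fowler equation. Its critical exponents, and its periodic solutions at the Sobolev exponent, are classical [14,15]. We know of no global classification of the self-gravitating problem with $\alpha>1$.

We give such a classification. It goes beyond Ref. [9] in three ways: convergence is proved globally, the field contributes to the expansion, and the potential need not be an exact power or exponential.

In the next section we treat potentials with a minimum (Result 1) and runaway potentials (Result 2). In Sec. III we find the equation of state in a steep runaway potential (Result 3). In Sec. IV we apply the results to the potentials of Ref. [9].

## II. Self-gravitating Evolution

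### A. Basic Formalism

Set $p=2\alpha>2$, $\bar p=p/(p-1)$ and $c=\sqrt2\,(p-1)^{-1/p}$. The density of the field is $\rho=K+V$, with $K=(p-1)X^\alpha$. In terms of the momentum $\pi=\partial\mathcal L/\partial\dot\phi$,

$$K=\left(\frac{c|\pi|}{\bar p}\right)^{\bar p},\qquad \dot\phi=\frac{dK}{d\pi}=c\,K^{1/p}\,{\rm sgn}\,\pi,\qquad \pi\dot\phi=\bar pK. \tag{2}$$

The background is a finite mixture $\rho_B=\sum_i\rho_ia^{-m_i}$ with $\rho_i,m_i>0$, and we put $m=\min_i m_i$. Thus $m=3$ for matter plus radiation. A prime denotes $d/dN$, where $N=\ln a$. The equations of motion are

$$\phi'=\dot\phi/H,\qquad \pi'=-3\pi-V_\phi/H,\qquad 3H^2=\rho+\rho_B. \tag{3}$$

We consider expanding solutions with $\rho>0$ initially. Define $u=K/\rho$, $\Omega=\rho/3H^2$, and

$$m_K=3\bar p=\frac{6\alpha}{2\alpha-1}.$$

Then $3(1+w)=m_Ku$, and

$$\rho'=-m_Ku\rho,\qquad (a^{m_K}\rho)'=m_Ka^{m_K}V. \tag{4}$$

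Our potentials are nonnegative, so $\rho$ is nonincreasing and $a^{m_K}\rho$ is nondecreasing. For the potentials below, the bound on $\rho$ ensures that solutions exist for all later times, and $3H^2\ge\rho_B$ gives $a\to\infty$.

With $m_B=-(\ln\rho_B)'$ and $m_T=-2(\ln H)'$, we have

$$\Omega'=\Omega(1-\Omega)(m_B-m_Ku),\qquad m_T=(1-\Omega)m_B+\Omega m_Ku. \tag{5}$$

Here $m\le m_B=m+O(a^{-\epsilon})$ and $0<m_T\le M\equiv\max(m_K,\max_i m_i)$. The symbols $C$ and $\epsilon$ denote positive constants that may depend on the solution and change from line to line. All limits are taken as $N\to\infty$.

We use two standard tools. Suppose that $\mathbf x(N)$ stays in a compact set and obeys $\mathbf x'=f(\mathbf x)+o(1)$, with $f$ continuous. By the Arzelà–Ascoli theorem, any sequence of translates $\mathbf x(N_j+\cdot)$ with $N_j\to\infty$ has a subsequence converging locally uniformly to a solution of $\mathbf x'=f(\mathbf x)$. We call these *limiting solutions*.

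The second tool is a perturbed form of LaSalle's principle.

**Lemma.** In this setting, suppose that $L(\mathbf x)\ge0$ tends to zero along a sequence exactly when $\mathbf x\to\mathbf x_*$ along it. Suppose also that $L'\le-D(\mathbf x)+o(1)$, with $D\ge0$ continuous, and that $\mathbf x_*$ is the only possible limiting solution on which $D\equiv0$. Then $\mathbf x\to\mathbf x_*$.

*Proof.* Fix $\epsilon>0$. There are $\tau,d>0$ such that, at late times, $L(N)\ge\epsilon$ implies $\int_N^{N+\tau}D\ge d$. Otherwise we could choose $N_j\to\infty$ with $L(N_j)\ge\epsilon$ and $\int_{N_j}^{N_j+j}D\to0$. This would give a limiting solution with $D\equiv0$ that does not start at $\mathbf x_*$.

Over a late interval of length $\tau$, therefore, $L$ rises by at most $o(1)$, and it falls by at least $d/2$ if it starts above $\epsilon$. Hence $\limsup L\le\epsilon$. ∎

### B. Potentials with a Power-Law Minimum

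Let $V$ be continuous with $V(0)=0$, and let $V\to\infty$ as $|\phi|\to\infty$. For $\phi\ne0$, let $V$ be $C^2$ with $\phi V_\phi>0$. Near the origin we require

$$V_\phi=nV_0|\phi|^{n-1}\,{\rm sgn}\,\phi\,\big[1+O(|\phi|^\delta)\big],\qquad n,V_0,\delta>0. \tag{6}$$

The zeros of $\phi$ are isolated because $\rho>0$. For $n\le1$, solutions are continued through them with $\pi$ continuous, and the differential identities below hold between zeros.

We first note that $\rho\to0$. Otherwise $H$ would be bounded below, and Eq. (4) would give $\int K\,dt<\infty$. Since $K=\rho-V$ is uniformly continuous in $t$, it would tend to zero. Then $\phi$ would have a nonzero limit, and so would $\dot\pi$, contradicting $\pi\to0$.

Define

$$\frac1\kappa=\frac1p-\frac1n,\qquad m_O=\frac{6\alpha n}{(2\alpha-1)n+2\alpha},\qquad m_S=\begin{cases}\kappa m/2,&n>p,\\ \infty,&n\le p.\end{cases} \tag{7}$$

Note that $3/m_O=1/\bar p+1/n=1-1/\kappa$ and $m_O<m_K$. The exponent $m_O$ corresponds to the period-averaged equation of state of Ref. [6], and $m_S$ to the scaling solution of Refs. [8,9].

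The ratio of the dynamical frequency to the expansion rate is measured by $R=\rho^{1/\kappa}/H$. The Friedmann equation gives

$$R^{-2}\le C\left(\rho^{1-2/\kappa}+a^{-m}\rho^{-2/\kappa}\right), \tag{8}$$

where $1-2/\kappa>0$.

In place of an average over periods, we use an identity of virial, or Pohozaev, type. Let

$$G=\rho+\frac{m_O}{n}H\phi\pi.$$

Equation (3) gives $(H\phi\pi)'=\bar pK-\phi V_\phi-(3+m_T/2)H\phi\pi$. We also have $\phi V_\phi=n(\rho-K)+O(\rho^{1+\delta/n})$ and $m_O(\bar p+n)/n=m_K$. The terms proportional to $K$ therefore cancel in $G'$, leaving

$$G'=-m_O\rho-\frac{m_O}{n}\left(3+\frac{m_T}2\right)H\phi\pi+O(\rho^{1+\delta/n}). \tag{9}$$

Since $|H\phi\pi|\le C\rho/R$, whenever $R$ is large we have

$$G=\rho\,[1+O(1/R)],\qquad (\ln G)'=-m_O+O(1/R)+O(\rho^{\delta/n}). \tag{10}$$

*Oscillatory solutions.* Suppose that $m_O<m_S$ and $R\to\infty$. Equation (10) gives $\rho=a^{-m_O+o(1)}$, and Eq. (8) then gives $1/R=O(a^{-\epsilon})$. The errors in Eq. (10) are thus integrable, so

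$$a^{m_O}\rho\to{\rm const}\in(0,\infty). \tag{11}$$

Moreover, $\phi$ changes sign infinitely often. If it did not, $a^3\pi$ would eventually be monotonic, and so would $\phi$. We would then have $\int_N^{N+1}|\phi'|\le|\phi(N)|\le C\rho^{1/n}$. But $|\phi'|=c\,u^{1/p}R\rho^{1/n}$, so $\int_N^{N+1}u\to0$. This contradicts Eqs. (4) and (11). We call these solutions *oscillatory*.

If $m_S>m_K$, then Eq. (8) and $\rho\ge a^{-m_K}/C$ show that $R\to\infty$. In this case every solution is oscillatory.

*Fluid domination.* From now on let $m_S\le m_K$, so that $n>p$ and $\kappa>2$. Then $m<m_S$, and

$$m\le\frac{6\bar p}{\kappa}<\frac{12}{\kappa}\le\frac{3\kappa}{\kappa-1}=m_O.$$

Choose $\gamma$ with $m<\gamma<\min(m_O,m_S)$. At late times, Eq. (8) shows that $R$ is large whenever $a^\gamma\rho\ge1$. By Eq. (10), $a^\gamma G$ is then comparable to $a^\gamma\rho$ and decreasing. Hence $a^\gamma\rho$ is bounded. It follows that $\Omega$, $m_T-m$ and $H/H_0-1$ are all $O(a^{-\epsilon})$, where $H_0$ is a constant multiple of $a^{-m/2}$.

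For large $R$, the quantity $a^{m_S}G$ is now comparable to $R^\kappa$, and its logarithmic derivative is $m_S-m_O+O(1/R)+o(1)$. There are three cases.

- If $m_S>m_O$, then $R$ either tends to infinity or is bounded.
- If $m_S<m_O$, then $R$ is bounded.
- If $m_S=m_O$, then $m_O=3+m/2$. Equation (9) gives $(\ln a^{m_O}G)'=O(a^{-\epsilon})$ for large $R$, so $R$ is again bounded.

*Solutions with bounded $R$.* We make the Fowler substitution $\xi=\phi/H_0^{\kappa/n}$, $\eta=\pi/H_0^{\kappa/\bar p}$, and put $E=K(\eta)+V_0|\xi|^n$. Since $R^\kappa=E[1+o(1)]$, the orbit $(\xi,\eta)$ is bounded. It satisfies

$$\xi'=E_\eta+b_1\xi+O(a^{-\epsilon}),\qquad \eta'=-E_\xi-b_2\eta+O(a^{-\epsilon}), \tag{12}$$

where

$$b_1=\frac{m_S}{n},\qquad b_2=\frac{m_K-m_S}{\bar p},\qquad b_1-b_2=3\left(\frac{m_S}{m_O}-1\right).$$

Define $\eta_0(\xi)\propto-|\xi|^{p-1}{\rm sgn}\,\xi$ by $K_\eta(\eta_0)=-b_1\xi$, and let

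$$L=E+b_1\xi\eta-(b_1-b_2)\int_0^\xi\eta_0(s)\,ds. \tag{13}$$

Differentiating, we find

$$L'=(b_1-b_2)D+O(a^{-\epsilon}),\qquad D=[K_\eta(\eta)-K_\eta(\eta_0)](\eta-\eta_0)\ge0. \tag{14}$$

As $L$ is bounded, it converges.

If $m_S\ne m_O$, then $\int D\,dN<\infty$. Every limiting solution has $\eta=\eta_0(\xi)$, hence $\xi'=0$, and is an equilibrium. The equilibria are the origin and, only when $b_2>0$, one pair $\pm(\xi_*,\eta_*)$. The limit set is connected, so the orbit converges to one of them.

At a nonzero equilibrium, both $a^{m_S}\rho$ and $u$ converge, and so $3(1+w)\to m_S$. We call these solutions *scaling*.

If the orbit tends to the origin, then $R\to0$. With $v=V/\rho=1-u$, we have

$$v'=m_Kv(1-v)+O(R),\qquad (\ln R)'=\frac{m_S-m_Ku}{\kappa}+O(a^{-\epsilon}). \tag{15}$$

The first equation forces $v\to0$ or $v\to1$. The second excludes $v\to1$, since $R$ would then grow. Thus $3(1+w)\to m_K$, and we call the solution *kinetic*. When $m_S=m_K$, the second equation is incompatible with $R\to0$. There are no nonzero equilibria in that case, so every solution is oscillatory.

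If $m_S=m_O$, the limiting system is Hamiltonian with Hamiltonian $L$. Its level sets are compact, because $|\xi\eta|\le CE^{1-1/\kappa}$. Suppose that the limit of $L$ is not one of its two critical values. The limit set is then a closed curve without equilibria, that is, a periodic orbit.

On this orbit $E'=(m_S-m_Ku)E$. If $u$ were constant there, then $E$, $|\xi|$ and $|\eta|$ would be constant too, which is impossible. Hence $w$ has no limit, although $a^{m_S}\rho$ stays between positive constants. We call these solutions *log-periodic*.

*Generic initial data.* To decide which outcomes are typical, we use the conserved phase-space area of flat cosmologies [16]. Fix $\rho_B(a)$. Equations (3) are Hamilton's equations for $(\phi,a^3\pi)$, with time $N$ and Hamiltonian $6a^3H$.

The vector field is continuous for $n>p$, but it is not Lipschitz at $\pi=0$. Solutions are nevertheless unique. Where $\pi\ne0$ we can use $\phi$ as the independent variable, and where $\pi=0$, so that $V_\phi\neq0$, we can use $\pi$. In both cases the equations are locally Lipschitz in the remaining unknowns. Smoothing the Hamiltonian gives area-preserving flows that, by uniqueness, converge locally uniformly to the true flow. A closed set of initial data therefore has area no greater than that of its image.

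The region $\rho\le\rho_1$ has area $O(a^3\rho_1^{3/m_O})$ for small $\rho_1$. For any integer $j$ and any $\gamma>m_O$, the data satisfying $\rho\le ja^{-\gamma}$ at all times thus have area at most $Ca^{3(1-\gamma/m_O)}\to0$. Taking the union over $j$, we see that kinetic solutions form a set of measure zero. So do scaling solutions when $m_S>m_O$.

When $m_S=m_O$, the conserved area is a constant multiple of $d\xi\,d\eta$. Let $L_c$ be a critical value. The data with $|L-L_c|\le\epsilon$ for all $N\ge N_1$ have area at most a constant times the area of the region $|L-L_c|\le\epsilon$. Letting $N_1\to\infty$ and then $\epsilon\to0$ shows that $L\to L_c$ only on a set of measure zero.

To collect these conclusions, define

$$n_1=\frac{12\alpha}{6-(2\alpha-1)m},\qquad n_2=\frac{2\alpha(m+6)}{6-(2\alpha-1)m} \tag{16}$$

when $(2\alpha-1)m<6$, and set $n_1=n_2=\infty$ otherwise. These are the exponents at which $m_S=m_K$ and $m_S=m_O$, respectively.

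**Result 1.** For the potentials of this subsection:

- For $n\le n_1$, every solution is oscillatory.
- For $n_1<n<n_2$, almost every solution is oscillatory. Any other is scaling or kinetic.
- For $n=n_2$, almost every solution is log-periodic. Every solution approaches a level set of $L$.
- For $n>n_2$, almost every solution is scaling. Any other is kinetic.

Thus $-\ln\rho/\ln a\to\min(m_O,m_S)$ for almost all initial data. For every solution, $\Omega$ tends to $1$ if $m_O<m$, to a value in $(0,1)$ if $m_O=m$, and to $0$ if $m_O>m$.

### C. Runaway Potentials

Now let $V$ be a positive $C^1$ function on $(\phi_-,\infty)$, with $V_\phi<0$ and $V\to\infty$ as $\phi\to\phi_-$. We allow $\phi_-=-\infty$.

If $\phi$ were bounded above, it would remain in a compact set. We would then have $\dot\pi\ge\epsilon-3H\pi$ with $H$ bounded, so $\pi$ would eventually exceed a positive constant, a contradiction. Since $a^3\pi$ increases, it follows that $\pi>0$ at late times and $\phi\to\infty$. In particular, $0<u<1$ at late times.

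Define the generalized slope

$$\ell(\phi)=\sqrt3\,c\,|V_\phi|\,V^{1/p-3/2} \tag{17}$$

and the functions

$$h(u)=u^{1/p}(1-u)^{1/2-1/p},\qquad g(u)=m_Ku/h(u). \tag{18}$$

Because $p>2$, $g$ increases from $0$ to $\infty$ on $(0,1)$. From Eq. (2), the decay rate $\sigma\equiv-(\ln V)'$ equals $\ell\sqrt\Omega\,h(u)$. Since $1-u=V/\rho$,

$$u'=(1-u)(\sigma-m_Ku)=(1-u)h(u)\big[\ell\sqrt\Omega-g(u)\big]. \tag{19}$$

As $\Omega<1$, this immediately gives

$$\limsup u\le g^{-1}(\limsup\ell). \tag{20}$$

We now suppose that $\ell\to\ell_\infty\in[0,\infty]$ as $\phi\to\infty$, and set $m_\ell=m_Kg^{-1}(\ell_\infty)\in[0,m_K]$. If $\ell_\infty=0$, then Eqs. (20) and (5) give $u\to0$ and $\Omega\to1$.

*Finite slope.* For $0<\ell_\infty<\infty$, put

$$u_*=\min(m,m_\ell)/m_K,\qquad \sqrt{\Omega_*}=g(u_*)/\ell_\infty\le1.$$

Equations (5) and (19) have the form of a predator–prey system. This suggests a Lyapunov function of the Volterra type used in that setting [17]:

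$$L=\int_{u_*}^u\frac{m_K(s-u_*)}{(1-s)h(s)}\,ds+\ell_\infty\int_{\Omega_*}^{\Omega}\frac{\sqrt s-\sqrt{\Omega_*}}{s(1-s)}\,ds. \tag{21}$$

The second integrand is regular at $s=1$ when $\Omega_*=1$. Differentiation gives

$$L'=-m_K(u-u_*)[g(u)-g(u_*)]+\ell_\infty\big(\sqrt\Omega-\sqrt{\Omega_*}\big)(m-m_Ku_*)+o(1). \tag{22}$$

The second term vanishes if $m\le m_\ell$. Otherwise $\Omega_*=1$, and this term is negative.

We apply the Lemma on $[0,1]^2$, with $D=\min\{1,\,m_K(u-u_*)[g(u)-g(u_*)]\}$. If $D\equiv0$ on a limiting solution, then $u\equiv u_*$, and Eq. (19) gives $\Omega\equiv\Omega_*$. Hence $(u,\Omega)\to(u_*,\Omega_*)$.

*Infinite slope.* Let $W=V/3H^2$ and $\Pi=\pi/H^{2/\bar p}$. The bound $K\le3H^2$ shows that $\Pi$ is bounded. Equation (3) gives

$$\Pi'\ge-3\Pi+C^{-1}\ell\,W^{3/2-1/p}. \tag{23}$$

Also $(\ln W)'\le M$, so $W\ge e^{-M}W(N)$ on $[N-1,N]$. Integrating Eq. (23) over this interval yields $W(N)^{3/2-1/p}\min_{[N-1,N]}\ell\le C$. Thus $W\to0$ when $\ell\to\infty$.

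Since $\Omega u=\Omega-W$, Eq. (5) now gives three cases.

- If $m<m_K$, then $[\ln(1-\Omega)]'=(m_K-m)\Omega+o(1)$, so $\Omega\to0$.
- If $m>m_K$, then $(\ln\Omega)'\ge(m-m_K)(1-\Omega)$, so $\Omega\to1$.
- If $m=m_K$, then $\Omega$ increases to a positive limit.

In the last two cases $1-u=W/\Omega\to0$.

**Result 2.** If $\ell\to\ell_\infty\in[0,\infty]$, every solution satisfies

$$m_T\to\mu\equiv\min(m,m_\ell).$$

- For $\ell_\infty<\infty$ and $m_\ell\le m$: $3(1+w)\to m_\ell$ and $\Omega\to1$.
- For $\ell_\infty<\infty$ and $m_\ell>m$: $3(1+w)\to m$ and $\Omega\to g(m/m_K)^2/\ell_\infty^2$.
- For $\ell_\infty=\infty$ and $m\ge m_K$: $3(1+w)\to m_K$, and $\Omega$ has a positive limit, which is $1$ if $m>m_K$.
- For $\ell_\infty=\infty$ and $m<m_K$: $\Omega\to0$.

## III. Evolution in a Steep Potential

The last case of Result 2 leaves $w$ undetermined. To find it, we take $\ell\to\infty$, so that $m_T\to\mu=\min(m,m_K)$, and introduce

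$$T(\phi)=\int_{\phi_0}^\phi V^{-1/p}\,d\tilde\phi,\qquad k=-\frac{d\ln V}{d\ln T}. \tag{24}$$

In terms of the field $T$, Eq. (1) takes the product form for which Chiba [18] derived tracking conditions.

We assume only that $k\to\kappa>0$, and we put $m_S=\kappa\mu/2$. Then $V=T^{-\kappa+o(1)}$. Since $\phi=\int V^{1/p}dT$ is unbounded, we must have $\kappa\le p$. L'Hôpital's rule gives the index in the usual cases:

- If $\phi V_\phi/V\to-q<0$, then $\kappa=pq/(p+q)$, in agreement with Eq. (7) for $n=-q$.
- If $V_\phi/V\to-\lambda<0$, then $\kappa=p$.
- If $VV_{\phi\phi}/V_\phi^2\to\Gamma\in[1,\infty)$, then $1/\kappa=\Gamma-1+1/p$.

Since $\ell=\sqrt3\,ck/(T\sqrt V)$, every potential with $\kappa>2$ has $\ell\to\infty$.

*An upper bound on $V$.* Let $y=(K/V)^{1/p}=\dot T/c$ and $z=HT/c$. Then

$$z'=y-\frac{m_T}2z,\qquad (y^{p-1})'=\frac{k(1+y^p)}{\bar p\,z}-3y^{p-1}. \tag{25}$$

Suppose that $z(N)\le\zeta$ at a late time. The first equation gives $z\le\zeta e^{M/2}$ on $[N-1,N]$. The second then gives $y^{p-1}\ge1/(C\zeta)$ on $[N-\frac12,N]$. Returning to the first, we obtain $z(N)\ge\zeta^{-1/(p-1)}/C$, which is impossible for small $\zeta$. Thus $HT$ is bounded below, and

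$$V\le a^{-m_S+o(1)}. \tag{26}$$

If $m_S>m_K$, Eqs. (4) and (26) show that $a^{m_K}\rho$ has a finite positive limit and that $u\to1$. If $m_S=m_K$, they give $\rho=a^{-m_K+o(1)}$.

*Convergence to the tracker.* Now assume either that $m_S<m_K$, or that $m_S=m_K$ and $\kappa<p$. With $r=(1+y^p)^{1/p}/z$, Eqs. (25) become

$$u'=(1-u)u^{1/p}\big(kr-m_Ku^{1/\bar p}\big),\qquad (\ln r)'=\frac{m_T}2-\frac{m_Ku}{p}-\Big(1-\frac kp\Big)ru^{1/p}. \tag{27}$$

We first show that $r$ is bounded. Our assumption allows us to choose $u_0<1$ and $r_0\ge3m_K/\kappa$ such that

$$\frac\mu2-\frac{m_Ku}p-\Big(1-\frac\kappa p\Big)ru^{1/p}\le-\epsilon\qquad\text{for }u\ge u_0,\ r\ge r_0.$$

While $r\ge r_0$ at late times, $u'\ge m_K(1-u)u^{1/p}$. Hence $u$ exceeds $u_0$ within a time $\tau$ that does not depend on its starting value.

It is impossible that $r\to\infty$, for this would imply $u\to1$. If $\kappa<p$, Eq. (27) would then give $(\ln r)'\to-\infty$. If $\kappa=p$, then $\phi'=c(u\rho)^{1/p}/H=a^{(m_S-m_K)/p+o(1)}$ would be integrable, although $\phi\to\infty$. After enlarging $r_0$, we may therefore assume that $r<r_0$ at arbitrarily late times.

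In the strip $r_0\le r\le2r_0e^{M\tau}$, at late times, $(\ln r)'$ is at most $M$, and it is negative once $u\ge u_0$. A solution entering this strip from below cannot cross it. This proves that $r$ is bounded.

Now put $u_*=m_S/m_K$ and $r_*=(\mu/2)u_*^{-1/p}$, and define the increasing function

$$\psi(u)=\frac{m_K}p(u-u_*)+\Big(1-\frac\kappa p\Big)r_*\big(u^{1/p}-u_*^{1/p}\big).$$

Equations (27) can be written as

$$\begin{aligned}
\frac{u'}{(1-u)u^{1/p}}&=\kappa(r-r_*)-m_K\big(u^{1/\bar p}-u_*^{1/\bar p}\big)+o(1),\\
(\ln r)'&=-\psi(u)-\Big(1-\frac\kappa p\Big)u^{1/p}(r-r_*)+o(1).
\end{aligned} \tag{28}$$

The function

$$L=\int_{u_*}^u\frac{\psi(s)\,ds}{(1-s)s^{1/p}}+\kappa\Big(r-r_*-r_*\ln\frac r{r_*}\Big) \tag{29}$$

remains regular at $u=u_*$ even when $u_*=1$. It obeys $L'=-D+o(1)$, where

$$D=m_K\psi(u)\big(u^{1/\bar p}-u_*^{1/\bar p}\big)+\kappa\Big(1-\frac\kappa p\Big)u^{1/p}(r-r_*)^2\ge0. \tag{30}$$

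If $D\equiv0$ on a limiting solution, then $u\equiv u_*$. We also get $r\equiv r_*$: from the equation for $u'$ if $u_*<1$, and from the last term of Eq. (30) if $u_*=1$. The Lemma therefore gives $u\to u_*$.

*The marginal exponential case.* There remains the case $\kappa=p$ and $m_S=m_K$, which means $(2\alpha-1)m=6$. Here $m<m_K$, so $\Omega\to0$ and $H\le Ca^{-m/2}$. Suppose that $\liminf|V_\phi|/V>0$, as holds for an exponential. The quantity $B=a^{m_K}\rho$ satisfies $(\ln B)'=m_K(1-u)$.

If $B$ is bounded, then $1-u$ is integrable. Together with $(1-u)'\le m_K(1-u)$, this gives $u\to1$. If $B\to\infty$, then $\sigma=(|V_\phi|/V)\phi'\ge(uB)^{1/p}/C$, and Eq. (19) again gives $u\to1$.

**Result 3.** If $\ell\to\infty$ and $k\to\kappa>0$, every solution satisfies

$$-\frac{\ln\rho}{\ln a}\to\min\Big(\frac{\kappa\mu}2,\,m_K\Big),\qquad 3(1+w)\to\min\Big(\frac{\kappa\mu}2,\,m_K\Big). \tag{31}$$

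There is one exception. If $\kappa=2\alpha$, $(2\alpha-1)m=6$ and $\liminf|V_\phi|/V=0$ all hold, we have proved only the first limit.

Apart from the last step, where $H\le Ca^{-m/2}$ was needed, this proof uses the Friedmann equation only through $m_T\to\mu$. It therefore also applies on the prescribed background $H=2/(mt)$ of Ref. [9], with $\mu=m$ and any $0<\kappa\le p$. In that setting, the linearly stable inverse power-law and exponential trackers attract all solutions.

## IV. Discussion

Our results determine the final state for every potential classified in Ref. [9]. Positive powers are covered by Result 1. The threshold $n_2$ agrees with the linear analysis, but we now know that it separates the behavior of almost all solutions. At $n=n_2$ there is a further outcome, in which $w$ keeps varying on the Hubble time scale.

For $V=V_0\phi^{-q}$, we have $\ell\propto\phi^{q/q_c-1}$, where $q_c=2\alpha/(\alpha-1)$. For $V=V_0e^{-\lambda\phi}$, we have $\ell\to\infty$. Results 2 and 3 give the following limits for all initial data.

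| Potential | Condition | $\lim 3(1+w)$ | $\lim\Omega$ |
|---|---|---|---|
| $q<q_c$ | any $m$ | $0$ | $1$ |
| $q=q_c$ | $m_\ell\le m$ | $m_\ell$ | $1$ |
| $q=q_c$ | $m_\ell>m$ | $m$ | $g(m/m_K)^2/\ell^2$ |
| $q>q_c$ | $m<m_K$ | $\min[\alpha mq/(2\alpha+q),\,m_K]$ | $0$ |
| exponential | $m<m_K$ | $\min(\alpha m,\,m_K)$ | $0$ |
| $q>q_c$ or exponential | $m=m_K$ | $m_K$ | in $(0,1)$ |
| $q>q_c$ or exponential | $m>m_K$ | $m_K$ | $1$ |

The gravity of the field changes the outcome over a substantial range of parameters. For $\alpha=2$ and $m=3$, Ref. [9] finds a stable tracker for $0<q<8$. This tracker is the final state for $4<q<8$, whereas for $q<4$ the field always takes over and $w\to-1$.

The exponential potential also differs from its canonical counterpart, which accelerates the universe when $\lambda$ is small [3]. For any $\alpha>1$, a matter-filled universe ends up matter dominated, however small $\lambda$ may be.

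More generally, take $m>2$ and define

$$\ell_c=g(2/m_K)=2^{1-1/p}\,m_K^{1/2}\,(m_K-2)^{1/p-1/2}.$$

If $\limsup\ell<\ell_c$, Eqs. (20) and (5) give $\Omega\to1$ and $\limsup m_T<2$. Every solution then accelerates permanently after some time, even if $\ell$ has no limit. The constant is sharp, since Result 2 shows that every solution eventually decelerates when $\ell\to\ell_\infty>\ell_c$. For $\mathcal L=X^2-V_0\phi^{-4}$, the threshold is $V_0=48$.

These conclusions concern homogeneous solutions in the asymptotic future. They do not exclude a temporary period of acceleration, such as the thawing evolution studied in Ref. [9].
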